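\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{propA}{Proposition A.1}
\newtheorem*{propB}{Proposition A.2}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}
\newtheorem*{examples}{Examples}
\newtheorem*{question}{Question}

\newcommand{\dv}{\operatorname{div}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Cech}{\check{C}}

\title[Divergence of Maximal Flats]
{Almost Exponential Divergence of Maximal Flats in Nonpositive Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\setcounter{section}{-1}

\section{Introduction}

Geodesics in a negatively curved space diverge exponentially, and flats of
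top dimension in a nonpositively curved space are expected to do the same.
In this paper we prove this for the universal cover of every closed,
non-flat manifold of nonpositive curvature, up to a factor in the exponent
that grows more slowly than any iterate of the logarithm.

Divergence is measured by the invariants $\dv_k(X)$ of Brady and Farb
\cite{BF}. Roughly, $\dv_k(X)$ records the volume needed to fill a
$k$-sphere of volume $O(r^k)$, lying at distance $r$ from a basepoint, when
the filling must stay at distance comparable to $r$. The main theorem of
\cite{BF} says that $\dv_{\nu-1}$ is exponential for a product of $\nu$
hyperbolic spaces. Leuzinger \cite{Le} extended it to symmetric spaces of
noncompact type and rank $\nu$. For a general proper cocompact Hadamard
space whose largest flats have dimension $\nu$, Wenger \cite{We2} proved the
lower bound $r^{\nu+1}$ and asked whether the growth is exponential.

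The answer is yes when $X$ has finite asymptotic Nagata dimension. This
follows from the recent linear isoperimetric inequality of Peteranderl
\cite{Pe} together with \cite[Lemma 3.1]{We2}. That hypothesis is not known
to hold for all cocompact Hadamard manifolds, and Stadler \cite{Sta} has
shown that, in the absence of cocompactness, the linear inequality can fail
without it. In rank two there is an almost linear inequality for surfaces of
bounded genus \cite{DLPS}. In general rank we know of no earlier
unconditional lower bound for $\dv_{\nu-1}$ that is better than polynomial.

Let $\log^*r$ be the number of times the logarithm must be applied to $r$
to reach a number $\le1$. We show that if $X$ is a proper cocompact Hadamard
space of finite dimension $n$ whose largest flats have dimension $\nu\ge1$,
then $\dv_{\nu-1}(X)$ grows at least like
\[
\exp\big(c\,r/K^{\log^*r}\big),\qquad K=6000(n+1),\quad c=c(X)>0
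\]
(Theorem \ref{main} and Corollary \ref{manifolds}). This bound eventually
exceeds $\exp(r/\log\log\cdots\log r)$, for any fixed number of logarithms.
It comes from an almost logarithmic bound for the filling radius of
arbitrary cycles, for which no group action is needed (Theorem
\ref{radius}).

We do not remove the factor $K^{\log^*r}$ in general, so Wenger's question
is not completely answered. We do remove it under a covering condition that
asks much less than finite asymptotic Nagata dimension. Theorem \ref{main}
therefore contains the exponential lower bounds of \cite{BF} and \cite{Le}
and, for finite-dimensional spaces, the one that follows from \cite{Pe}.

Section \ref{def} fixes definitions and lists the results we quote. The
proof rests on two ways of simplifying a filling. The first (Section
\ref{delete}) uses the rank and works at one scale. The second (Section
\ref{push}) uses barycenters to pass from one scale to an exponentially
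larger one. Section \ref{flats} draws the conclusions, and Appendix A
contains two routine estimates.

\section{Definitions and Background}
\label{def}

A {\em Hadamard space} is a complete CAT(0) space. We write $B(x,r)$ for the
open ball, $N_r(V)$ for the union of the open $r$-balls centered in $V$, and
$|V|$ for the cardinality of $V$. Chains are singular chains with integer
coefficients unless stated otherwise. The support $\spt z$ of a chain is the
union of the images of its simplices.

Let $X$ be a Hadamard manifold with basepoint $x_0$, and let $S(r)$ be the
sphere of radius $r$ about $x_0$. For $0\le k\le\dim X-2$, the invariant
$\dv_k(X)$ of \cite{BF} is the family of functions
\[
\delta^k_{\rho,A}(r)=\sup_f\,\inf_{\widehat f}\,
\operatorname{vol}_{k+1}(\widehat f),\qquad 0<\rho\le1,\quad A>0.
\]
Here $f$ ranges over the Lipschitz maps $S^k\to S(r)$ of volume at most
$Ar^k$, and $\widehat f$ ranges over the Lipschitz extensions
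$B^{k+1}\to X\setminus B(x_0,\rho r)$ of $f$. The {\em homological
divergence} of a Hadamard space \cite{We2} is defined in the same way, using
integral currents \cite{AK} and their mass $\M$.

By {\em dimension} we mean Kleiner's geometric dimension \cite{Kl}, which is
the usual one for manifolds. The {\em asymptotic rank} of $X$ is the
supremum of the dimensions of its asymptotic cones
$\lim_\omega(X,d/s_i,x_i)$, where $s_i\to\infty$. If $X$ is proper and
cocompact, this is the largest dimension of a flat in $X$
\cite[Theorem C]{Kl}.

We use the following three facts about a Hadamard space $Y$.

\medskip
\noindent{\bf (a) Nerves.} If $\dim Y\le n$, then $H_j(Y,U)=0$ for all open
$U\subset Y$ and all $j>n$ \cite[Theorem A]{Kl}. Since $Y$ is contractible
and balls are convex, the nerve of a finite family of open balls has no
reduced homology in degrees $\ge n$. Helly's theorem follows: if the balls
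have no common point, then some $n+1$ or fewer of them have none. Indeed, a
minimal such subfamily with $j\ge2$ members has nerve $S^{j-2}$.

\medskip
\noindent{\bf (b) Barycenters} \cite[Sections 4 and 6]{Stu}. For a finitely
supported probability measure $q$ on $Y$, the convex function
$f_q(x)=\sum_yq(y)d(x,y)^2$ has a unique minimum point $b(q)$. This point
lies in every ball that contains the support of $q$, and
\[
f_q(x)\ge f_q(b(q))+d(x,b(q))^2\qquad\text{for all }x\in Y.
\]
The map $b$ is $1$-Lipschitz for the $L^1$ Wasserstein distance.

\medskip
\noindent{\bf (c) Currents.} On open subsets of $Y$, the homology of
compactly supported integral currents is naturally isomorphic to singular
homology \cite{Mi}.

\medskip
From now on $X$ is a Hadamard space of finite dimension $n$ and finite
asymptotic rank $\nu$, and $k\ge\max(\nu,1)$ is a fixed integer. We put
\[
\ell=n+1,\qquad K=6000\ell,\qquad \Theta(r)=r/K^{\log^*r}.
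\]
Note that $\Theta(tr)\ge t\Theta(r)$ for $0<t\le1$, and that
$\Theta(r)/r^\alpha\to\infty$ for every $\alpha<1$.

We measure a filling by the number of balls needed to cover it, ignoring the
part that lies in a given set $E$.

\begin{definition}
The space $X$ has property $P(R,\Lambda)$ if the following holds. Whenever
$E\subset X$ is open, $V\subset X$ is finite, and a $k$-cycle $z$ in $E$
bounds in $E\cup N_1(V)$, there is a subset $V'\subset V$ with
$|V'|\le|V|/\Lambda$ such that $z$ bounds in $N_R(E\cup V')$.
\end{definition}

The property persists if $R$ is increased or $\Lambda$ is decreased. If
$|V|<\Lambda$ then $V'$ is empty, and $z$ bounds in $N_R(E)$. Our aim is to
prove $P(R,\Lambda)$ with $\Lambda$ nearly exponential in $R$.

\section{Deleting Vertices from Sparse Fillings}
\label{delete}

In this section we prove that, after rescaling $X$, property $P(22,\Lambda)$
holds with $\Lambda$ as large as we please. As in \cite{Pe}, it is the
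filling that is discretized, and not just its boundary.

Call a finite set {\em $(\sigma,\Lambda)$-sparse} if each open ball of
radius $\sigma$ contains at most $\Lambda$ of its points. It is enough to
deal with such sets.

\begin{lemma}[reduction to sparse sets]
\label{sparse}
Suppose that whenever $V$ is $(\sigma,\Lambda)$-sparse and a $k$-cycle $z$
bounds in $N_1(V)$, there is $V'\subset V$ with $|V'|\le|V|/\Lambda$ such
that $z$ bounds in $N_R(\spt z\cup V')$. Then $X$ has property
$P(R+4\sigma+1,\Lambda/2)$.
\end{lemma}

\begin{proof}
Let $z$ be a cycle in $E$, and let $z=\partial c$ with $c$ in
$E\cup N_1(V)$. Let $V_2$ consist of those $v\in V$ with
$|V\cap B(v,2\sigma)|>\Lambda$. Then $V_1=V\setminus V_2$ is
$(\sigma,\Lambda)$-sparse. Let $V''$ be a maximal $4\sigma$-separated subset
of $V_2$. The $2\sigma$-balls about its points are disjoint, so
$|V''|\le|V|/\Lambda$.

After subdividing $c$ and $z$ we may write $c=c_1+c_2$, with $c_1$ in
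$N_1(V_1)$ and $c_2$ in $E\cup N_1(V_2)\subset N_{4\sigma+1}(E\cup V'')$.
The cycle $z_1=\partial c_1=z-\partial c_2$ lies in this last set as well.
By hypothesis it bounds in $N_R(\spt z_1\cup V')$ for some $V'\subset V_1$
with $|V'|\le|V|/\Lambda$. Hence $z$ bounds in
$N_{R+4\sigma+1}(E\cup V'\cup V'')$.
\end{proof}

For a finite set $G$, let $\Cech_t(G)$ be the nerve of the balls $B(v,t)$,
$v\in G$. The next lemma is the only place where the inequality $k\ge\nu$
is used.

\begin{lemma}[small nerves]
\label{nerve}
For every integer $\Lambda\ge1$ there is $s\ge1$ such that the following
holds in $(X,d/s)$. If $G$ has at most $\Lambda$ points and diameter at most
$8$, and if $1\le t\le2$, then every $k$-cycle in $\Cech_t(G)$ bounds in
$\Cech_{t+1/\Lambda}(G)$.
\end{lemma}

\begin{proof}
Otherwise there are counterexamples $(G_i,t_i)$ in $(X,d/s_i)$ with
$s_i\to\infty$. We may assume that $t_i\to t$ and that
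$G_i=\{v^1_i,\dots,v^j_i\}$ with $j$ fixed. In an asymptotic cone based at
$(v^1_i)$, let $\mathcal N$ be the nerve of the $j$ open balls of radius
$t+1/(2\Lambda)$ about the limit points. A set of indices that spans a
simplex of $\Cech_{t_i}(G_i)$ for $\omega$-almost all $i$ spans a simplex of
$\mathcal N$. A simplex of $\mathcal N$ belongs to
$\Cech_{t_i+1/\Lambda}(G_i)$ for $\omega$-almost all $i$. There are only
finitely many sets of indices, so
\[
\Cech_{t_i}(G_i)\subset\mathcal N\subset\Cech_{t_i+1/\Lambda}(G_i)
\]
for some $i$. But $H_k(\mathcal N)=0$ by (a), a contradiction.
\end{proof}

\begin{prop}[deleting vertices]
\label{base}
For every $\Lambda\ge1$ there is $s\ge1$ such that $(X,d/s)$ has property
$P(22,\Lambda)$.
\end{prop}

\begin{proof}
Let $\Lambda$ be an integer and rescale $X$ as in Lemma \ref{nerve}. Let $V$
be $(4,\Lambda)$-sparse and let $z$ bound in $N_1(V)$. We will show that $z$
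bounds in $N_5(\spt z)$. Lemma \ref{sparse} then gives $P(22,\Lambda/2)$,
which suffices because $\Lambda$ is arbitrary.

Define $\varphi:N_1(V)\to\Cech_1(V)$ by taking the barycentric coordinates
of $\varphi(x)$ proportional to $\max(0,1-d(x,v))$. Put
$V_0=V\cap N_1(\spt z)$. The cycle $\varphi_*z$ is homologous in
$\Cech_1(V_0)$ to a simplicial cycle $z'$, and $z'$ bounds a simplicial
chain $c_0$ in $\Cech_1(V)$. By sparseness, we can color $V$ greedily with
the colors $1,\dots,\Lambda$ so that points at distance less than $4$ have
different colors.

We claim that for $0\le i\le\Lambda$, the cycle $z'$ bounds a simplicial
chain $c_i$ in $\Cech_{1+i/\Lambda}(V)$ each of whose vertices lies in $V_0$
or has color greater than $i$. Suppose that $c_i$ is given and $i<\Lambda$.
For each vertex $v\notin V_0$ of color $i+1$, let $c^v$ be the sum of the
terms of $c_i$ that contain $v$. Let $G_v$ be the set of the other vertices
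of $c^v$. Then $G_v\subset B(v,4)$. So $G_v$ has at most $\Lambda$ points,
none of color $i+1$, and in particular different chains $c^v$ share no
simplex.

The terms of $\partial c^v$ that contain $v$ are the terms of
$\partial c_i=z'$ that contain $v$, and there are none of these. Thus
$\partial c^v$ is a $k$-cycle in $\Cech_{1+i/\Lambda}(G_v)$. By Lemma
\ref{nerve} we may replace $c^v$ by a chain in
$\Cech_{1+(i+1)/\Lambda}(G_v)$ with the same boundary. Doing this for all
such $v$ gives $c_{i+1}$ and proves the claim.

It follows that $\varphi_*z$ bounds in $\Cech_2(V_0)$. Regard the points of
this complex as probability measures on $V_0$. The barycenter map $b$ sends
the complex continuously into $N_4(V_0)\subset N_5(\spt z)$, so
$b_*\varphi_*z$ bounds there. Finally, $b(\varphi(x))\in B(x,1)$ for
$x\in\spt z$. The geodesic homotopy shows that $b_*\varphi_*z$ is homologous
to $z$ in $N_1(\spt z)$.
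\end{proof}

\section{Pushing Fillings onto Barycenters}
\label{push}

Property $P(D,\Lambda)$ cannot be iterated as it stands, since it trades
unit balls for balls of radius $D$. In this section we construct a map that
sends each of these larger balls into far fewer than $\Lambda$ unit balls.
Alternating the two operations makes the number of unit balls decay
geometrically.

The map is a barycenter map, in the spirit of Besson, Courtois and Gallot
\cite{BCG}. We first show that barycenters take few values. The proof
combines Helly's theorem with Maurey's empirical method and the stability
argument of \cite{BE}.

\begin{lemma}[counting barycenters]
\label{count}
Let $\Gamma,\Delta\ge1$, and let $p$ be a probability measure on a finite
set $Y\subset X$ of diameter at most $\Delta$. Let $\mathcal B$ be any set
of barycenters of probability measures $q\le\Gamma p$. Then
$\mathcal B\subset N_1(W)$ for some $W\subset\mathcal B$ with
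\[
|W|\le(10^4\,\Gamma\Delta^4)^{\ell}.
\]
\end{lemma}

\begin{proof}
{\em Step 1. If $Y'\subset Y$ has at most $M$ points, then the barycenters
of all probability measures on $Y'$ are covered by at most
$(9M\Delta^2)^\ell$ sets of diameter at most $1/2$.}

Let $x$ be such a barycenter. No point is strictly closer than $x$ to every
$y\in Y'$; that is, the balls $B(y,d(x,y))$ have no common point. By Helly's
theorem the same is true for some $y_1,\dots,y_\ell\in Y'$, repetitions
allowed. Label $x$ by this tuple and by the integers
$\lfloor8d(x,y_i)^2\rfloor\in[0,8\Delta^2]$. There are at most
$(9M\Delta^2)^\ell$ labels. Suppose that $x$ and $x'$ have the same label,
and let $w$ be their midpoint. For some $i$ we have $d(x,y_i)\le d(w,y_i)$,
and the CAT(0) inequality gives
\[
d(x,y_i)^2\le d(w,y_i)^2\le d(x,y_i)^2+\tfrac1{16}-\tfrac14d(x,x')^2.
\]
Hence $d(x,x')\le1/2$.

\smallskip
{\em Step 2. Let $\hat q$ be the empirical measure of
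$j=\lceil128\Delta^2\rceil$ independent samples $y_1,\dots,y_j$ from a
probability measure $q$ on $Y$. Then $d(b(\hat q),b(q))<1/4$ with
probability at least $3/4$.}

Write $\hat b=b(\hat q)$. Let $\hat b_i$ be the barycenter obtained when
$y_i$ is replaced by a fresh sample. Then $\hat b_i$ has the same law as
$\hat b$, is independent of $y_i$, and satisfies
$d(\hat b,\hat b_i)\le\Delta/j$ by (b). Therefore
\[
\E f_q(\hat b)=\E\,d(\hat b_i,y_i)^2\le\E\,d(\hat b,y_i)^2+2\Delta^2/j.
\]
The average over $i$ of the first term on the right is
$\E f_{\hat q}(\hat b)\le\E f_{\hat q}(b(q))=f_q(b(q))$. By (b) we get
$\E\,d(\hat b,b(q))^2\le2\Delta^2/j\le1/64$. Now apply Markov's inequality.

\smallskip
{\em Step 3.} Take an infinite sequence of independent samples from $p$, and
let $Y'$ consist of its first $M=\lfloor4j\Gamma\rfloor\le516\Gamma\Delta^2$
terms. Say that $Y'$ {\em captures} a point if that point is at distance
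less than $1/4$ from the barycenter of some probability measure on $Y'$.

Given $q\le\Gamma p$, accept each term $y$ independently with probability
$q(y)/(\Gamma p(y))$. The accepted terms are independent samples from $q$.
The position of the $j$-th accepted term has mean $j\Gamma$, so it is at
most $M$ with probability at least $3/4$. With Step 2, this shows that $Y'$
captures $b(q)$ with probability at least $1/2$.

The law of $Y'$ does not depend on $q$. So if $W\subset\mathcal B$ is a
finite set with pairwise distances at least $1$, then some choice of $Y'$
captures at least half of $W$. No two points of $W$ are at distance less
than $1/4$ from the same set in Step 1. Hence
$|W|\le2(9M\Delta^2)^\ell\le(10^4\Gamma\Delta^4)^\ell$. A maximal such $W$
has the required properties.
\end{proof}

\begin{prop}[jumping to an exponentially larger scale]
\label{jump}
Suppose that $X$ has property $P(D,e^{\lambda D})$, where $D\ge1$ and
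$\lambda>0$. Then $X$ has property $P(R,e^{\lambda R/K})$ whenever
$D\le R\le e^{\lambda D/K}$.
\end{prop}

\begin{proof}
For $R\le KD$ there is nothing to prove. Let $R>KD$, which forces
$\lambda D\ge K$, and put
\[
L=R/15>400\ell D,\qquad m=\lfloor\lambda L/(128\ell)\rfloor .
\]
Let $V$ be $(3L,2^m)$-sparse and let $z$ bound in $N_1(V)$. We will find
$V'\subset V$ with $|V'|\le2^{-m}|V|$ such that $z$ bounds in
$N_{2L+1}(\spt z\cup V')$. Lemma \ref{sparse} then gives
$P(14L+2,2^{m-1})$. This suffices, because $14L+2\le R$ and, as
$\lambda L\ge512\ell$,
\[
(m-1)\log2\ge\frac{\lambda L\log 2}{256\ell}
\ge\frac{\lambda L}{400\ell}=\frac{\lambda R}{K}.
\]

{\em Step 1: a height function.} For $v\in V$ let $a_v=4$ if
$v\in N_1(\spt z)$, and let $a_v=1$ otherwise. Define
\[
h_v(x)=\max\Big(0,\;a_v-\frac{d(x,v)^2}{L^2}\Big),\qquad
h(x)=\Big(\sum_{v\in V}h_v(x)^{m+1}\Big)^{1/(m+1)}.
\]
Each $h_v$ is $(4/L)$-Lipschitz and vanishes outside $B(v,2L)$. By
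sparseness, all but at most $2^m$ of the $h_v$ vanish on any given ball of
radius $L$. So $h$ is $(8/L)$-Lipschitz and
$\max_vh_v\le h\le2\max_vh_v$. It follows that $h\ge1$ on $V$, that $h>3$ on
$\spt z\subset N_1(V)$, and that
\begin{equation}
\label{levels}
\{h>0\}\subset N_{2L}(V),\qquad \{h>2\}\subset N_{2L+1}(\spt z).
\end{equation}

\smallskip
{\em Step 2: a map that does not lower the height.} For $x\in\{h>0\}$, let
$q_x$ be the probability measure on $V$ with weights proportional to
$h_v(x)^m$. Put $T(x)=b(q_x)$. The map $T$ is continuous by (b). We claim
that
\begin{equation}
\label{monotone}
h(x')\ge h(x)\quad\text{for all $x'$ on the geodesic from $x$ to $T(x)$.}
\end{equation}
This is the usual monotonicity argument for the mean shift algorithm
\cite{CM}. The function $t\mapsto\max(0,t)^{m+1}$ lies above its tangent
lines, so
\[
h(x')^{m+1}-h(x)^{m+1}\ge
\frac{m+1}{L^2}\sum_vh_v(x)^m\big(d(x,v)^2-d(x',v)^2\big).
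\]
The right side is a positive multiple of $f_{q_x}(x)-f_{q_x}(x')$. This is
nonnegative because $f_{q_x}$ is convex and is minimal at $T(x)$.

\smallskip
{\em Step 3: compressing balls.} Suppose that $h\ge1/2$ on a ball
$B=B(w,D)$. We claim that $T(B)$ is covered by at most $e^{\lambda D/2}$
unit balls centered in $T(B)$.

Let $H_v=\sup_Bh_v$ and $Y=\{v:H_v>0\}$. Then $Y\subset B(w,3L)$, so $Y$ has
at most $2^m$ points and diameter at most $6L$. For $x\in B$ we have
$0\le H_v-h_v(x)\le8D/L$. The $m$-norm of the vector $(h_v(x))$ is at least
its $(m+1)$-norm $h(x)\ge1/2$. By Minkowski's inequality,
\[
\|(H_v)\|_m\le\|(h_v(x))\|_m+\frac{16D}{L}
\le\Big(1+\frac{32D}{L}\Big)\|(h_v(x))\|_m .
\]
Let $p$ be the probability measure on $Y$ with weights proportional to
$H_v^m$. Then $q_x\le\Gamma p$ for all $x\in B$, where
$\Gamma=e^{32mD/L}\le e^{\lambda D/(4\ell)}$. Lemma \ref{count} with
$\Delta=6L$ bounds the number of unit balls by
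$(60L)^{4\ell}e^{\lambda D/4}$. The claim follows, since
\[
(60L)^{4\ell}=(4R)^{4\ell}\le R^{8\ell}\le e^{8\ell\lambda D/K}
\le e^{\lambda D/4}.
\]

\smallskip
{\em Step 4: iteration.} Put $\theta=8D/L$ and
$J=\lfloor1/(2\theta)\rfloor\ge L/(32D)$, and let $E_j=\{h>3-j\theta\}$. For
$0\le j\le J$ we construct a finite set $W_j$ such that
\begin{itemize}
\item $z$ bounds in $E_j\cup N_1(W_j)$,
\item $h\ge1-j\theta$ on $W_j$, and
\item $|W_j|\le e^{-j\lambda D/2}|V|$.
\end{itemize}
Start with $W_0=V$. Suppose that $W_j$ is given and $j<J$. Since
$\spt z\subset E_j$ and $N_D(E_j)\subset E_{j+1}$, property
$P(D,e^{\lambda D})$ provides $W'\subset W_j$ with
$|W'|\le e^{-\lambda D}|W_j|$ and a chain $c$ in $E_{j+1}\cup N_D(W')$ with
$\partial c=z$. On $N_D(W')$ we have $h\ge1-(j+1)\theta\ge1/2$. In
particular $T$ is defined on $\spt c$.

By Step 3 there is a set $W_{j+1}\subset T(N_D(W'))$ with at most
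$e^{\lambda D/2}|W'|$ points such that $T(N_D(W'))\subset N_1(W_{j+1})$. By
\eqref{monotone} we have $h\ge1-(j+1)\theta$ on $W_{j+1}$ and
$T(E_{j+1})\subset E_{j+1}$. So $T_*c$ fills $T_*z$ in
$E_{j+1}\cup N_1(W_{j+1})$. Again by \eqref{monotone}, the geodesic homotopy
from $z$ to $T_*z$ stays in $E_0\subset E_{j+1}$. This completes the
induction.

Now $J\lambda D/2\ge\lambda L/64\ge m$, so $|W_J|\le2^{-m}|V|$. By
\eqref{levels} we have $E_J\subset N_{2L+1}(\spt z)$, and each point of
$W_J$ is at distance less than $2L$ from some point of $V$. Choosing one
such point for each point of $W_J$ gives the set $V'$.
\end{proof}

Each jump costs a factor $K$ in the exponent, and at most $\log^*R$ jumps
separate a bounded scale from the scale $R$.

\begin{theorem}[simplifying fillings at all scales]
\label{allscales}
There is $s\ge1$ such that $(X,d/s)$ has property $P(R,e^{\Theta(R)})$ for
every $R\ge K$.
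\end{theorem}

\begin{proof}
Define $D_0=K$, $u_j=D_j/K^j$ and $D_{j+1}=e^{u_j}$, so that
$u_{j+1}=e^{u_j}/K^{j+1}$. If $u_j\ge(j+1)K$, as is true for $j=0$, then
\[
u_{j+1}\ge e^{u_j/2}\ge\max\big(2u_j,\,4e^{u_j/4}\big).
\]
By induction these inequalities hold for all $j$. Thus $D_j$ increases to
infinity. Since $u_{j+1}/4\ge e^{u_j/4}$, we also have
$\log^*D_j\ge\log^*(u_j/4)\ge j$.

By Proposition \ref{base} we may rescale $X$ so that
$P(D_j,\exp(K^{1-j}D_j))$ holds for $j=0$. If it holds for $j$, then
Proposition \ref{jump} with $\lambda=K^{1-j}$ gives $P(R,\exp(R/K^j))$ for
$D_j\le R\le D_{j+1}$. The case $R=D_{j+1}$ continues the induction. As
$j\le\log^*R$ throughout this range, the theorem follows.
\end{proof}

\section{Maximal Flats and Hard-to-Fill Spheres}
\label{flats}

We now deduce that a cycle of moderate mass bounds close to its own support.
A disc in a maximal flat, together with a filling of its boundary that
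avoids a large ball, is a cycle that does not do so. The filling must
therefore be very large.

The following condition will give purely exponential bounds.

\begin{definition}
The space $X$ has {\em subexponential covers} if there is $0<\alpha<1$ such
that, for arbitrarily large $D$, there is a cover of $X$ by sets of diameter
at most $\exp(D^\alpha)$ in which every $D$-ball meets at most
$\exp(D^\alpha)$ sets.
\end{definition}

\begin{examples}
Finite asymptotic Nagata dimension means that, for all large $D$, there are
such covers with the two bounds replaced by $CD$ and $C$ for a constant $C$.
This holds for homogeneous Hadamard manifolds \cite{LS}, and so for
symmetric spaces of noncompact type and products of hyperbolic spaces.
\end{examples}

\begin{theorem}[an almost logarithmic filling radius]
\label{radius}
Let $X$ be a Hadamard space of finite dimension and finite asymptotic rank
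$\nu$, and let $k\ge\max(\nu,1)$. There are $c,r_0>0$ such that, for
$r\ge r_0$, every compactly supported integral $k$-cycle $Z$ with
\[
\M(Z)\le e^{c\,\Theta(r)}
\]
bounds a compactly supported integral current in $N_r(\spt Z)$. If $X$ has
subexponential covers, then $\Theta(r)$ may be replaced by $r$.
\end{theorem}

\begin{proof}
Dividing the metric by $s\ge1$ does not increase mass, and
$\Theta(r/s)\ge\Theta(r)/s$. It also preserves the covering condition, with
a larger $\alpha<1$. So we may assume that $s=1$ in Theorem \ref{allscales}.

Put $E=N_1(\spt Z)$. By Proposition A.1, $Z$ bounds in $E\cup N_1(V)$ for a
finite set $V$ with $|V|\le C\,\M(Z)^{1+1/k}$. By (c) we may replace $Z$ by
a singular cycle $z$ in $E$ representing the same class. Take $c=1/8$. For
large $r$ we then have
\[
|V|\le Ce^{\Theta(r)/4}<e^{\Theta(r)/2}\le e^{\Theta(r-1)}.
\]
Property $P(r-1,e^{\Theta(r-1)})$ shows that $z$ bounds in
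$N_{r-1}(E)\subset N_r(\spt Z)$.

Now suppose that $X$ has subexponential covers. Take such a cover
$\mathcal U$, by nonempty sets, for a large $D$, and put
$\Gamma=\exp(D^\alpha)\ge D$. Choose $y_U\in U$ for each $U\in\mathcal U$.
Let $T(x)$ be the barycenter of the probability measure proportional to
\[
\sum_{U\in\mathcal U}\max\big(0,1-d(x,U)\big)\,\delta_{y_U}.
\]
Then $T:X\to X$ is continuous and moves points by at most $\Gamma+1$. As $x$
ranges over a ball of radius $D-1$, these measures are supported in one set
$Y$ with at most $\Gamma$ points and diameter at most $4\Gamma$. Apply Lemma
\ref{count} with $p$ uniform on $Y$. It shows that the image of the ball
under $T$ is covered by at most
\[
(40^4\,\Gamma^5)^\ell\le\tfrac12e^{\Theta(D-1)}
\]
unit balls; the inequality holds for large $D$ because $\alpha<1$. Fix such
a $D\ge K+1$.

Apply $P(D-1,e^{\Theta(D-1)})$, push the resulting filling forward by $T$,
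and add the geodesic homotopy from $z$ to $T_*z$. We find that $z$ bounds in
$N_{D+\Gamma}(E)\cup N_1(V_1)$ for a finite set $V_1$ with $|V_1|\le|V|/2$.
After $j$ repetitions, with $2^j>|V|$, no points remain, and $z$ bounds in
$N_{j(D+\Gamma)}(E)$. Since $D$ and $\Gamma$ do not depend on $Z$, this
proves the last assertion.
\end{proof}

\begin{remark}
Theorem \ref{radius} applies to the spaces constructed in \cite{Sta}, which
satisfy no linear isoperimetric inequality for $\nu$-cycles. Round spheres
in hyperbolic space show that $\Theta(r)$ cannot be replaced by a function
growing faster than linearly.
\end{remark}

\begin{theorem}[spheres in maximal flats are hard to fill]
\label{main}
Let $X$ be a Hadamard space of finite dimension $n$ and finite asymptotic
rank $\nu\ge1$, and let $F$ be a $\nu$-dimensional flat through a point
$x_0$. There are $c,r_0>0$ with the following property. Let
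$r_0\le r\le r'$, and let $\Sigma$ be an integral $\nu$-current with compact
support in $X\setminus B(x_0,r)$ whose boundary is the round sphere of
radius $r'$ about $x_0$ in $F$. Then
\[
\M(\Sigma)\ge\exp\big(c\,r/K^{\log^*r}\big),\qquad K=6000(n+1).
\]
If $X$ has subexponential covers, then $\M(\Sigma)\ge e^{cr}$.
\end{theorem}

\begin{proof}
The nearest point projection onto the closed $r$-ball about $x_0$ is
$1$-Lipschitz, and is radial outside that ball. Pushing $\Sigma$ forward by
it, we may assume that $r'=r$. Let $Q$ be the oriented disc of radius $r$
in $F$ with $\partial Q=\partial\Sigma$, and put $Z=Q-\Sigma$. We claim that
$Z$ does not bound in
\[
U=N_{r/4}(\spt Q)\cup N_{r/4}(\spt\Sigma).
\]

Let $\pi:X\to F$ be the nearest point projection. Let $\psi:F\to S^\nu$ be a
Lipschitz map of degree one that sends $F\setminus B(x_0,r/2)$ to a point
$*$. Define $\Psi:U\to S^\nu$ to be $\psi\circ\pi$ on $N_{r/4}(\spt Q)$ and
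$*$ on $N_{r/4}(\spt\Sigma)$. If $x$ lies in both sets, then
$d(x,x_0)>3r/4$ and $d(x,\pi(x))<r/4$, so $\psi(\pi(x))=*$. Thus $\Psi$ is
well defined and locally Lipschitz. It sends $Z$ to the fundamental cycle of
$S^\nu$, which proves the claim.

Since $N_{r/4}(\spt Z)\subset U$, Theorem \ref{radius} with $k=\nu$ gives
\[
\M(\Sigma)+\M(Q)\ge\M(Z)>e^{c\,\Theta(r/4)}\ge e^{c\,\Theta(r)/4}
\]
for large $r$. As $\M(Q)=O(r^\nu)$, the result follows after decreasing $c$.
If $X$ has subexponential covers, the same argument applies with $r$ in
place of $\Theta(r)$.
\end{proof}

\begin{cor}[divergence for closed manifolds]
\label{manifolds}
Let $X$ be the universal cover of a closed, non-flat $n$-manifold of
nonpositive curvature, and let $\nu$ be the largest dimension of a flat in
$X$. There are $c,C>0$ such that, for $0<\rho\le1$ and
$A\ge\operatorname{vol}(S^{\nu-1})$,
\[
\exp\big(c\rho r/K^{\log^*r}\big)\;\le\;\delta^{\nu-1}_{\rho,A}(r)
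\;\le\;e^{Cr}
\]
for all large $r$. If $X$ has subexponential covers, then $\dv_{\nu-1}(X)$
is exponential.
\end{cor}

\begin{proof}
Here $1\le\nu\le n-1$, and $\nu$ is the asymptotic rank of $X$. We take the
basepoint $x_0$ on a $\nu$-flat $F$; the growth type of $\dv_{\nu-1}$ does
not depend on this choice \cite{BF}. The sphere $F\cap S(r)$ has volume at
most $Ar^{\nu-1}$. A Lipschitz ball filling it outside $B(x_0,\rho r)$
defines an integral current whose mass is at most the volume of the ball.
The lower bounds now follow from Theorem \ref{main}, applied with the radii
$\rho r\le r$. The upper bound is Proposition A.2.
\end{proof}

\begin{remark}
If $X$ is proper, the projection in the proof of Theorem \ref{main} makes
the support of $\Sigma$ compact, so this need not be assumed. The lower
bound therefore holds for the homological divergence of every proper
cocompact Hadamard space of finite dimension and rank $\nu\ge1$. In degrees
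$k\ge\nu$ that divergence is $O(r^{k+1})$ by \cite{We2}. So $\nu-1$ is the
largest degree in which it is superpolynomial.
\end{remark}

\section{Questions}

\begin{question}
Can the factor $K^{\log^*r}$ always be removed? By the proof of Theorem
\ref{radius}, it would suffice to find, for a single $R\ge K$, a continuous
self-map of the rescaled space that has bounded displacement and sends each
$R$-ball into at most $\frac12e^{\Theta(R)}$ unit balls.
\end{question}

\begin{question}
Does Theorem \ref{radius} hold for infinite-dimensional Hadamard spaces of
finite asymptotic rank? The dimension of $X$ enters only through Helly's
theorem, in Step 1 of Lemma \ref{count}.
\end{question}

\section*{Appendix A}

Here we prove the two standard estimates used in Section \ref{flats}. The
first turns a bound on mass into a bound on a number of balls.

\begin{propA}
Let $X$ be a Hadamard space and let $k\ge1$. There is $C>0$ such that every
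compactly supported integral $k$-cycle $Z$ bounds a compactly supported
integral current in $N_1(\spt Z)\cup N_1(V)$, for some finite set $V$ with
$|V|\le C\,\M(Z)^{1+1/k}$.
\end{propA}

\begin{proof}
By \cite[Corollary 1.4 and Theorem 1.6]{We1}, $Z$ has a compactly supported
filling $S$ of least mass, and $\M(S)\le C_1\M(Z)^{1+1/k}$. By
\cite[Lemma 3.1 and Remark 3.2]{We2}, the mass of $S$ in $B(x,t)$ is at
least $c_1t^{k+1}$ whenever $x\in\spt S$ and $t\le d(x,\spt Z)$. The
constants $C_1,c_1>0$ do not depend on $Z$. Let $V$ be a maximal
$1$-separated subset of $\spt S\setminus N_1(\spt Z)$. The balls $B(v,1/2)$,
$v\in V$, are disjoint, so $|V|\le2^{k+1}\M(S)/c_1$.
\end{proof}

\begin{propB}
Let $X$ be an $n$-dimensional Hadamard manifold with sectional curvature at
least $-\kappa^2$, where $\kappa>0$, and let $0\le j\le n-2$. Then
\[
\delta^j_{\rho,A}(r)\le C_nA\big(\sinh(\kappa r)/\kappa\big)^{j+1}.
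\]
\end{propB}

\begin{proof}
Let $f:S^j\to S(r)$ be Lipschitz, of volume at most $Ar^j$. The map
$g=r^{-1}\exp_{x_0}^{-1}\circ f$ takes values in the unit sphere $S^{n-1}$
and has volume at most $A$. Almost every $\xi\in S^{n-1}$ lies outside its
image. For such $\xi$, coning $g$ to $-\xi$ along shortest arcs gives a
Lipschitz filling in $S^{n-1}$. The volume of this filling is at most a
dimensional constant times $\int|g-\xi|^{-j}\,d\mu$, where $\mu$ is the
volume measure that $g$ induces on $S^j$. Since $j<n-1$, the function
$\xi\mapsto|u-\xi|^{-j}$ is integrable on $S^{n-1}$ for each unit vector
$u$. Averaging over $\xi$, we find a filling of $g$ of volume at most
$C_nA$. By Rauch's comparison theorem the map $u\mapsto\exp_{x_0}(ru)$ is
$(\sinh(\kappa r)/\kappa)$-Lipschitz on $S^{n-1}$. It carries this filling
to a filling of $f$ in $S(r)$ of the required volume.
\end{proof}

\end{document}
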